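\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\NP}{{\bf NP}}
\newcommand{\RP}{{\bf RP}}
\newcommand{\Copt}{\mathcal{C}^*}
\newcommand{\dmin}{d_{\min}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\halo}{halo}
\DeclareMathOperator{\charge}{charge}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\title{Min-Sum Clustering under Constant Perturbation Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Min-sum clustering asks for a partition of a metric space into $k$ clusters that minimizes the sum of all intra-cluster distances. The problem is NP-hard. Bilu and Linial proposed that such problems may become easy when the optimum is unaffected by constant-factor perturbations of the distances, and Awasthi, Blum and Sheffet confirmed this for center-based objectives. For min-sum with general $k$, however, the best known result, due to Balcan and Liang, needs a perturbation factor proportional to the ratio between the largest and smallest cluster sizes, which can be linear in the number of points. In this paper we show that an absolute constant suffices. We give a deterministic polynomial-time algorithm that finds the optimal min-sum clustering of every instance stable to factor-$16$ perturbations, in any metric, for any $k$ and any cluster sizes. We also show that the weaker, single-point stability condition behind the earlier algorithms cannot give such a result: under that condition the problem is NP-hard for every constant factor.
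\end{abstract}

\section{Introduction}

A basic way to judge a clustering is to ask how far apart the points that it groups together are. The \emph{min-sum} objective does this directly: it charges for the distance between every two points in the same cluster. Unlike $k$-median or $k$-means it involves no centers, and it is sensitive to density, since a point pays more for joining a crowded cluster than for joining a small one at the same distance. Minimizing it is the same as solving Max-$k$-Cut with the distances as weights. The problem is \NP-hard, and its approximability has been studied at length~\cite{BCR01,BFSS19,KLRSZ26}. Our interest is in exact solutions, with the number of clusters $k$ given in the input.

Bilu and Linial~\cite{BL12} observed that measured distances are imprecise, so that an optimal clustering is meaningful mainly when it survives moderate changes to them. They conjectured, in the setting of Max-Cut, that surviving changes by a constant factor already makes an instance tractable. Awasthi, Blum and Sheffet~\cite{ABS12} proved the analogous statement for center-based objectives. Their idea was to stretch the distances inside optimal clusters, deduce that the clusters are geometrically separated, and use the separation to find them in a single sweep from short distances to long ones.

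For min-sum the question has remained open. Balcan and Liang~\cite{BaL16} find the optimal clustering $\Copt$ if it is stable to perturbations by a factor of
\begin{equation}\label{eq:BL}
3\cdot\frac{\max_{C\in\Copt}|C|}{\min_{C\in\Copt}|C|-1},
\end{equation}
which is a constant only if all clusters have comparable sizes. Bilu, Daniely, Linial and Saks~\cite{BDLS13} need only a factor of $1+\epsilon$, but their algorithm is for $k=2$. In this paper we carry the idea of~\cite{ABS12} over to min-sum and obtain a constant with neither restriction.

\subsection{Main Result}

An instance consists of a set $S$ of $n$ points, a metric $d$ on $S$ with rational values, and an integer $k$. We assume $2\le k<n$, as the other cases are trivial. The cost of a set $T\subseteq S$ and of a partition $P$ of $S$ are
\[
\Phi(T)=\sum_{\{x,y\}\subseteq T}d(x,y),\qquad \Phi(P)=\sum_{T\in P}\Phi(T).
\]
The goal is to find a cheapest partition into $k$ parts. We use the same notion of stability as~\cite{ABS12,BaL16}.

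\begin{definition}
An \emph{$\alpha$-perturbation} of $d$ is a symmetric function $d'$, not necessarily a metric, with $d(x,y)\le d'(x,y)\le\alpha\, d(x,y)$ for all $x,y\in S$.
\end{definition}

\begin{definition}
An instance is \emph{$\alpha$-perturbation resilient} if one partition $\Copt$ is the unique optimum under every $\alpha$-perturbation of $d$.
\end{definition}

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time algorithm that finds the optimal min-sum clustering of every $\alpha$-perturbation resilient instance with $\alpha\ge16$.
\end{theorem}

Equivalently, the conjecture of Bilu and Linial holds for metric Max-$k$-Cut, with one constant for all $k$. The triangle inequality is essential here. With arbitrary weights and $k\ge3$, no amount of stability makes Max-$k$-Cut tractable unless $\NP=\RP$~\cite{MMV14}. For nearly balanced clusters the bound~\eqref{eq:BL} is below $16$, and one can run both algorithms and keep the cheaper answer.

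The difficulty with unequal sizes is that a small, wide cluster may have large, tight clusters lying between its points. It then need not be a node of the Single-Linkage tree used in~\cite{ABS12}. What the stretching argument still gives is that any two optimal clusters are far apart relative to the \emph{smaller} of their diameters (Section~\ref{sec:properties}). We use this twice. First, we show that the constraint of having $k$ clusters can be replaced by a price per cluster, as long as we compete only against partitions that are separated in a similar way (Section~\ref{sec:price}). Second, we sweep through candidate clusters in order of diameter, recording them on a stack in place of a tree. Each candidate can interfere with only one optimal cluster that is at least as wide as itself, and this makes the sweep exact. The candidates are produced along the way by minimum-cut computations (Section~\ref{sec:algorithm}).

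The algorithms of~\cite{BaL16,BDLS13} work under a weaker assumption called $\alpha$-min-sum stability (see~\cite{BR14} and Definition~\ref{def:local}), which concerns moves of a single point. Our proof uses more than this, and it has to. In Section~\ref{sec:barriers} we show that $\alpha$-min-sum stable instances are \NP-hard for \emph{every} constant $\alpha$. Ben-David and Reyzin~\cite{BR14} had shown this for $\alpha<2$.

\subsection{Related work}

For center-based objectives, the factor $3$ of~\cite{ABS12} was lowered to $1+\sqrt2$ by Balcan and Liang~\cite{BaL16} and to $2$ by Angelidakis, Makarychev and Makarychev~\cite{AMM17}. Ravichandran and Reyzin~\cite{RR26} recently showed that any constant above $1$ suffices for the sum of radii. Their proof weighs a merge in one part of the instance against a split in another, and Lemma~\ref{lem:exchange} below is an exchange argument in the same spirit. For min-sum on worst-case instances, Behsaz et al.~\cite{BFSS19} give an $O(\log n)$-approximation, improving on Bartal, Charikar and Raz~\cite{BCR01}, and Karthik et al.~\cite{KLRSZ26} give an approximation scheme parameterized by $k$. Balcan and Braverman~\cite{BB09} study min-sum under the different assumption that all near-optimal solutions are close to a target clustering.

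Several of our tools come from earlier work. The stack procedure is the local-ratio method for weighted independent sets, which goes back to Frank~\cite{Fra76} for chordal graphs and was generalized in~\cite{AADK02,YB12}. Pricing clusters, and interpolating between a solution with too many and one with too few, is the method of Jain and Vazirani~\cite{JV01}. Pricing was applied to min-sum in~\cite{BCR01}, which also estimates the cost of a point by the size of its cluster times its distance to a center. The use of a randomized rounding only in the analysis, in order to contradict stability, follows Makarychev, Makarychev and Vijayaraghavan~\cite{MMV14}.

\section{Proof of Main Theorem}

Resilience for some $\alpha\ge16$ implies resilience for $16$. So until Section~\ref{sec:barriers} we fix $\alpha=16$ and an $\alpha$-perturbation resilient instance with optimum $\Copt$. We reserve the word \emph{cluster} for the members of $\Copt$, and call the members of an arbitrary partition its \emph{parts}. For $A,B\subseteq S$ we write
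\[
d(A,B)=\sum_{x\in A,\,y\in B}d(x,y),\qquad \dmin(A,B)=\min_{x\in A,\,y\in B}d(x,y),
\]
and we omit braces around single points. For a point $p$ in a cluster $C$, let $a_p=d(p,C)$.

\subsection{Properties of Perturbation Resilient Min-Sum Instances}
\label{sec:properties}

For a partition $P$, let $J(P)$ be the total length of the pairs that are together in $P$ but not in $\Copt$. Let $R(P)$ be the total length of the pairs that are together in $\Copt$ but not in $P$. These are the pairs that $P$ \emph{joins} and \emph{removes}, and
\[
\Phi(P)=\Phi(\Copt)+J(P)-R(P).
\]

\begin{fact}\label{fact:basic}
Every partition $P$ with at most $k$ parts satisfies $J(P)\ge\alpha R(P)$. The inequality is strict unless $P=\Copt$.
\end{fact}
\begin{proof}
Multiply all distances inside clusters by $\alpha$. Under this perturbation the cost of $P$ exceeds that of $\Copt$ by $J(P)-\alpha R(P)$, which proves the claim when $|P|=k$. If $|P|<k$, split parts until there are $k$. This does not increase $J$ or decrease $R$, so we are done unless the result is $\Copt$. In that case $R(P)=0<J(P)$.
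\end{proof}

\begin{definition}[\cite{BR14}]\label{def:local}
An instance is \emph{$\alpha$-min-sum stable} if in every optimal clustering, any two distinct clusters $C,D$ and any $p\in C$ satisfy $d(p,D)>\alpha\, d(p,C)$.
\end{definition}

\begin{corollary}[\cite{BR14}]\label{cor:local}
The instance is $\alpha$-min-sum stable.
\end{corollary}
\begin{proof}
Moving $p$ from $C$ to $D$ gives a partition with $J=d(p,D)$ and $R=d(p,C)$.
\end{proof}

This condition plays the role that center proximity has in~\cite{ABS12}. As there and in~\cite{BR14,BDLS13}, the triangle inequality turns it into a statement about separation.

\begin{lemma}\label{lem:separation}
Any two distinct clusters $C,D$ satisfy $\dmin(C,D)>3\min\{\diam C,\diam D\}$.
\end{lemma}
\begin{proof}
Assume $m=|C|\ge|D|$, and let $p\in C$ and $q\in D$ be at distance $\delta=\dmin(C,D)$. By Corollary~\ref{cor:local},
\[
\alpha a_p<d(p,D)\le m\delta+a_q,\qquad \alpha a_q<d(q,C)\le m\delta+a_p .
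\]
Hence $a_p$ and $a_q$ are both less than $m\delta/(\alpha-1)$. Summing the triangle inequality over $C$ shows that $m\,d(z,z')\le a_z+a_{z'}$ for all $z,z'\in C$. So every $z\in C$ has
\[
\alpha a_z<d(z,D)\le m\,d(z,p)+m\delta+a_q\le a_z+a_p+m\delta+a_q ,
\]
which gives $a_z<m\delta(\alpha+1)/(\alpha-1)^2$. Therefore $\diam C<2\delta(\alpha+1)/(\alpha-1)^2=\frac{34}{225}\delta<\delta/3$.
\end{proof}

The partitions built by our algorithm will have a weaker form of this property.

\begin{definition}
A partition is \emph{scattered} if $\dmin(T,T')>\min\{\diam T,\diam T'\}$ for any two distinct parts $T,T'$.
\end{definition}

The inequality holds automatically when one of the two parts is a single point. The \emph{overlap graph} of partitions $P$ and $Q$ is the bipartite graph with a left vertex for each part of $P$, a right vertex for each part of $Q$, and an edge between any two of these that intersect.

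\begin{lemma}\label{lem:forest}
The overlap graph of two scattered partitions is a forest.
\end{lemma}
\begin{proof}
Suppose there is a cycle, and let $T$ be a part of least diameter on it. Its two neighbors on the cycle are distinct parts of one partition. Both meet $T$, so their minimum distance is at most $\diam T$, which is at most the diameter of either. That partition is then not scattered.
\end{proof}

\subsection{A Price for Clusters}
\label{sec:price}

We now show that what a scattered partition can gain from extra parts is small compared with what another must lose by having too few. We need a fact about bipartite forests. The \emph{surplus} of a bipartite graph is its number of left vertices minus its number of right vertices. A set $W$ of left vertices is \emph{deficient} if it has fewer than $|W|$ neighbors.

\begin{lemma}\label{lem:trees}
In a bipartite forest with surplus $s\ge1$:
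\begin{enumerate}
\item[(a)] There are at least $s/2$ pairwise disjoint deficient sets.
\item[(b)] For some $t\ge0$, one can delete $t$ right vertices so that all remaining components have surplus at most $1$, and at least $2t+1$ of them have surplus exactly $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both claims follow for a forest once they hold for each of its components of positive surplus. So consider a tree, and use induction on its size. If $s=1$, the set of all left vertices is deficient, and we take $t=0$.

Let $s\ge2$, and root the tree at a left vertex. Take a deepest left vertex whose subtree has surplus at least $2$. It has a child $b$ whose subtree has surplus at least $1$. The subtrees of the children of $b$ then have total surplus at least $2$, and each has surplus at most $1$. So two of them, $F_1$ and $F_2$, have surplus exactly $1$.

For (a), the left vertices of $F_1\cup F_2$ form a deficient set, since $b$ is their only neighbor outside $F_1\cup F_2$. Removing $F_1$ and $F_2$ leaves a tree of surplus $s-2$, in which every left vertex keeps all of its neighbors. If $s>2$, apply induction to that tree.

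For (b), delete $b$. The components now have total surplus $s+1\ge3$, so some component other than $F_1$ and $F_2$ has positive surplus. Apply induction to each component of positive surplus, deleting $t_\ell$ vertices from the $\ell$th one. Then $t=1+\sum_\ell t_\ell$, and the number of components of surplus $1$ is at least $\sum_\ell(2t_\ell+1)\ge2(t-1)+3$.
\end{proof}

\begin{lemma}\label{lem:exchange}
Let $P$ be a scattered partition with $k+j$ parts, where $j\ge1$.
\begin{enumerate}
\item[(a)] If $Q$ is scattered and has $k-i$ parts, where $i\ge1$, then $\alpha\,(R(P)-J(P))\le(4j-1)\,J(Q)/i$.
\item[(b)] If $Q$ is obtained by merging two parts of a scattered partition with $k$ parts, then $\alpha\,(R(P)-J(P))\le(2j+2)\,J(Q)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $U\subseteq P$, let $H_U$ be the partition that consists of the parts in $U$, together with the restriction of $Q$ to the remaining points. A part of $Q$ disappears if all its neighbors in the overlap graph are in $U$. We will choose $U$ at random so that $H_U$ always has at most $k$ parts, and each part of $P$ is in $U$ with probability between $\theta$ and $3\theta$, for some $\theta>0$.

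Suppose this is done. A pair $\{x,y\}$ that is separated by $P$ is separated by $H_U$ whenever the part of $x$ is in $U$. So $\mathbb{E}\,R(H_U)\ge\theta R(P)$. If the pair is together in $H_U$, then either it is together in $P$ and the part of $x$ is in $U$, or it is together in $Q$ and the part of $x$ is not in $U$. So $\mathbb{E}\,J(H_U)\le3\theta J(P)+(1-\theta)J(Q)$. Applying Fact~\ref{fact:basic} to $H_U$, taking expectations and using $3\le\alpha$, we get
\begin{equation}\label{eq:hybrid}
\alpha\,(R(P)-J(P))\le(1/\theta-1)\,J(Q).
\end{equation}
We use two distributions for $U$.

\emph{Claim (b), and claim (a) with $i\le2j$.} For (a), take the overlap graph of $P$ and $Q$, whose surplus is $s=i+j$. For (b), set $i=1$ and take the overlap graph with the merged part deleted, whose surplus is $s=j+2$. In both cases $|Q|=k-i$, we have $s>i$, and the graph is a forest by Lemma~\ref{lem:forest}.

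Apply Lemma~\ref{lem:trees}(b). Let $u$ be the number of resulting components of surplus $1$, which we call unit components, and let $-z\le0$ be the total surplus of the others. Then $u-z=s+t$ and $u\ge2t+1$, so
\begin{equation}\label{eq:units}
s+z\le u\le 2s-1+2z .
\end{equation}
Let $\theta=i/(2s-1)$, which is less than $1/2$. With probability $2\theta$, choose all the non-unit components and $z+i$ uniformly random unit components. Otherwise choose just $i$ uniformly random unit components. Let $U$ be the set of left vertices in the chosen components. These components have total surplus $i$, and all their right vertices disappear, so $|H_U|\le|Q|+i=k$. A non-unit component is chosen with probability $2\theta$. A unit component is chosen with probability
\[
\frac{i+2\theta z}{u}=\theta\cdot\frac{2s-1+2z}{u},
\]
which lies in $[\theta,2\theta]$ by~\eqref{eq:units}. So~\eqref{eq:hybrid} holds with $1/\theta-1=(2s-1-i)/i$. In (b) this equals $2j+2$. In (a) it equals $(2j+i-1)/i\le(4j-1)/i$.

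\emph{Claim (a) with $i\ge2j+1$.} By Lemma~\ref{lem:trees}(a), the overlap graph has $r\ge(i+j)/2>3j/2$ disjoint deficient sets. Choose $j$ of them uniformly at random, let $W$ be their union, and let $U=P\setminus W$. The set $W$ has at most $|W|-j$ neighbors, so $|H_U|\le|P|-j=k$. Each part is in $U$ with probability at least $\theta=1-j/r$, and $3\theta>1$. So~\eqref{eq:hybrid} holds with
\[
\frac1\theta-1=\frac{j}{r-j}\le\frac{2j}{i-j}\le\frac{4j-1}{i}.
\]
The last inequality is equivalent to $(2j-1)i\ge4j^2-j$, and indeed $(2j-1)i\ge4j^2-1$.
\end{proof}

If every part costs an additional $\lambda$, then the total cost of $P$ exceeds that of $\Copt$ by
\[
\Psi(P)=J(P)-R(P)+\lambda\,(|P|-k).
\]
The next lemma says that for a suitable $\lambda$ the optimum beats every other scattered partition. It also bounds the margin in the two situations that the algorithm will meet. Let $d_0$ be the smallest distance between two distinct points.

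\begin{lemma}\label{lem:price}
There is a number $\mu\in[d_0,2\Phi(S)]$ such that the following hold for every $\lambda\in[\mu,\frac{15}{14}\mu]$ and every scattered partition $P$.
\begin{enumerate}
\item[(a)] If $P\ne\Copt$, then $\Psi(P)>0$.
\item[(b)] If a part $B$ of $P$ is contained in a cluster $C$, then $\Psi(P)\ge\Phi(C)-\Phi(B)$.
\item[(c)] If the parts of $P$ include a cluster $C$ and a subset $X$ of another cluster, then $\Psi(P)\ge\lambda-\frac{13}{32}\,d(X,C)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\varphi$ be the largest cost of a cluster. Since $k<n$, we have $\varphi\ge d_0$. Define $\mu$ as the maximum of the following numbers:
\begin{itemize}
\item $\varphi$;
\item $R(P)-J(P)+\varphi$, for all scattered $P$ with $k+1$ parts;
\item $(R(P)-J(P))/(j-1)$, for all $j\ge2$ and all scattered $P$ with $k+j$ parts.
\end{itemize}
Then $d_0\le\mu\le2\Phi(S)$. We first bound $\mu$ by the cost of using too few parts.

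Let $Q$ be any partition with fewer than $k$ parts. Move each point of the costliest cluster into one new part, independently with probability $1/2$. This does not increase $J$, and the expected value of $R$ becomes at least $\varphi/2$. By Fact~\ref{fact:basic},
\begin{equation}\label{eq:phi}
\alpha\varphi\le2J(Q).
\end{equation}
Combining this with Lemma~\ref{lem:exchange}(b), and noting that $2j+2\le6(j-1)$ for $j\ge2$, we get
\begin{equation}\label{eq:merge}
\alpha\mu\le6J(Q)\quad\text{if $Q$ arises by merging two parts of a scattered partition with $k$ parts.}
\end{equation}

Next let $Q$ be scattered with $k-i$ parts, $i\ge1$. The overlap graph of $\Copt$ and $Q$ is a forest, so it has at least $i/2$ disjoint deficient sets $W\subseteq\Copt$. For each of them, keep the clusters outside $W$ and partition the points of the clusters in $W$ according to $Q$. This gives a partition with fewer than $k$ parts. The pairs that it joins are also joined by $Q$, and different sets $W$ join disjoint sets of pairs. Summing~\eqref{eq:phi} over these partitions gives $\alpha\varphi\le4J(Q)/i$. Combining this with Lemma~\ref{lem:exchange}(a), and noting that $4j-1\le7(j-1)$ for $j\ge2$, we get
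\begin{equation}\label{eq:close}
\alpha\mu\le7J(Q)/i\quad\text{if $Q$ is scattered with $k-i$ parts.}
\end{equation}

Now fix $\lambda$ and $P$, and write $J=J(P)$ and $R=R(P)$. Claims (a) and (b) hold whenever $\Psi(P)\ge\varphi$, and all three claims hold whenever $\Psi(P)\ge\lambda$. In the setting of (c), merging $X$ with $C$ raises $J$ by $d(X,C)$ and leaves $R$ unchanged. There are four cases.

\emph{Case 1: $|P|=k+j$ with $j\ge2$.} Then $\Psi(P)\ge\lambda j-\mu(j-1)\ge\lambda$.

\emph{Case 2: $|P|=k-i$ with $i\ge1$.} By Fact~\ref{fact:basic} and~\eqref{eq:close}, $J-R\ge\frac{15}{16}J\ge\frac{15}{7}\mu i\ge2\lambda i$. So $\Psi(P)\ge\lambda i\ge\lambda$.

\emph{Case 3: $|P|=k+1$.} The definition of $\mu$ gives $\Psi(P)\ge\varphi$. For (c), the merged partition has $k$ parts, so $R\le(J+d(X,C))/16$. Hence $\Psi(P)\ge\lambda-d(X,C)/16$.

\emph{Case 4: $|P|=k$.} Fact~\ref{fact:basic} gives (a), and also $\Psi(P)=J-R\ge\frac{15}{16}J$. For (b), move each point of $C\setminus B$ into the part $B$, independently with probability $1/2$. This increases neither $J$ nor the number of parts. Every pair in $C$ that is not contained in $B$ ends up separated with probability at least $1/2$. So Fact~\ref{fact:basic} gives $J\ge8(\Phi(C)-\Phi(B))$, and (b) follows. For (c), apply~\eqref{eq:merge} to the merged partition:
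\[
\Psi(P)+\tfrac{13}{32}\,d(X,C)\ \ge\ \tfrac{13}{32}\,(J+d(X,C))\ \ge\ \tfrac{13}{32}\cdot\tfrac{16}{6}\,\mu\ =\ \tfrac{13}{12}\,\mu\ \ge\ \lambda .\qedhere
\]
\end{proof}

\subsection{The Algorithm}
\label{sec:algorithm}

For a given price $\lambda$, the \emph{worth} of a nonempty set $T$ is
\[
w(T)=\lambda\,(|T|-1)-\Phi(T).
\]
This is the amount saved by making $T$ one part instead of $|T|$ singletons. The worth $w(P)$ of a partition is the total worth of its parts, so $w(\Copt)-w(P)=\Psi(P)$. The \emph{halo} of $T$ is
\[
\halo(T)=\{x\in S:\ \dmin(x,T)\le\diam T\}.
\]

The algorithm, shown in Figure~\ref{fig:algorithm}, pushes sets onto a stack in nondecreasing order of diameter. Each set $K$ on the stack carries a \emph{credit} $y_K>0$. At any moment, $\charge(T)$ denotes the total credit of those sets on the stack whose halos meet $T$.

To \emph{unwind} a collection of sets from the stack, go through them from the latest to the earliest, and keep a set if its halo meets none of the sets already kept.

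\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.94\textwidth}
For each $\lambda=d_0\,(15/14)^\ell\le3\Phi(S)$, where $\ell=0,1,2,\dots$, start with an empty stack and do the following.
\begin{enumerate}
\item For each distance $\rho>0$ that occurs in the input, in increasing order, and for each $c\in S$, $m\in\{2,\dots,n\}$ and $h\in\{\rho/8,\,2\rho/8,\dots,n\rho\}$:
\begin{enumerate}
\item Let $g(T)=\frac12\sum_{x\in T}\bigl(m\,d(x,c)+h\bigr)$. Among the sets $T$ that contain $c$ and lie within distance $\rho$ of $c$, find one that maximizes
\[
\Theta(T)=\lambda|T|-g(T)-\charge(T).
\]
\item If $\diam T=\rho$ and $w(T)>\charge(T)$, push $T$ with credit $y_T=w(T)-\charge(T)$.
\end{enumerate}
\item Unwind the whole stack, and complete the kept sets to a partition by adding singletons.
\end{enumerate}
Among the resulting partitions that have $k$ parts, output the cheapest.
\end{minipage}}
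\caption{\small Algorithm for $16$-perturbation resilient min-sum instances. The values $\rho$, $c$, $m$ and $h$ are guesses for the diameter of a cluster, its most central point, its size, and $a_c$.}
\label{fig:algorithm}
\end{figure}

Step 1(a) is the selection problem of Rhys~\cite{Rhy70} and takes one minimum cut. Create a node for each point within distance $\rho$ of $c$ and for each set on the stack. A point $x$ with profit $\pi_x=\lambda-g(\{x\})$ gets an arc of capacity $\pi_x$ from the source if $\pi_x>0$, and an arc of capacity $-\pi_x$ to the sink otherwise. A set $K$ gets an arc of capacity $y_K$ to the sink. Add arcs of infinite capacity from the source to $c$, and from $x$ to $K$ whenever $x\in\halo(K)$. The cheapest cut whose source side has point set $T\ni c$ has capacity $\sum_x\max\{\pi_x,0\}-\Theta(T)$.

For the analysis, fix a run in which $\lambda\in[\mu,\frac{15}{14}\mu]$. There is such a run because $d_0\le\mu\le2\Phi(S)$.

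\begin{fact}\label{fact:unwind}
Unwinding any collection $\mathcal K$ of sets from the stack yields disjoint sets, any two of which are at minimum distance greater than the smaller of their diameters. Their total worth is at least $\sum_{K\in\mathcal K}y_K$.
\end{fact}
\begin{proof}
If $K$ and $T$ are both kept and $K$ is the earlier one, then $\halo(K)$ misses $T$, so $\dmin(K,T)>\diam K$. Next, the worth of a kept set $T$ equals $y_T$ plus the credits of all earlier sets whose halos meet $T$. Each $K\in\mathcal K$ is either kept or has a halo that meets a later kept set. So its credit is counted at least once.
\end{proof}

Say that a cluster $C$ \emph{owns} a set $K$ on the stack if $\halo(K)$ meets $C$ and $\diam K\le\diam C$. Since $\halo(K)$ has diameter at most $3\diam K$, Lemma~\ref{lem:separation} shows that \emph{no set has two owners}. For $X\subseteq C$, let $Y_C(X)$ be the current total credit of the sets that are owned by $C$ and whose halos meet $X$. Thus $Y_C(C)$ is all the credit that $C$ owns.

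Call $C$ \emph{paid} if $Y_C(C)\ge w(C)$. A paid cluster stays paid, and a one-point cluster is paid from the start. We will show that every cluster is eventually paid. The first step is to control how the credit owned by a cluster is spread over its points.

\begin{lemma}\label{lem:spread}
Let $E$ be a cluster, and consider a moment at which all clusters of diameter less than $\diam E$ are paid. For every nonempty $X\subseteq E$ there is a scattered partition $P$ with
\[
Y_E(E)-Y_E(X)\ \le\ w(E)-w(X)-\Psi(P),
\]
whose parts include $X$ and every cluster $D\ne E$ with $\diam D\ge\diam E$.
\end{lemma}
\begin{proof}
Let $\mathcal D$ be the set of clusters $D\ne E$ with $\diam D\ge\diam E$. Let $\mathcal K$ consist of the sets owned by clusters of diameter less than $\diam E$, and of the sets owned by $E$ whose halos miss $X$. Every $K\in\mathcal K$ has diameter at most $\diam E$ and has only one owner. Hence its halo misses $X$ and all members of $\mathcal D$.

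Unwind $\mathcal K$, add $X$ and the members of $\mathcal D$, and complete to a partition $P$ with singletons. This partition is scattered, by Fact~\ref{fact:unwind}, the previous paragraph and Lemma~\ref{lem:separation}. Since the clusters outside $\mathcal D\cup\{E\}$ are paid, Fact~\ref{fact:unwind} also gives
\[
w(P)\ \ge\ \bigl(w(\Copt)-w(E)\bigr)+\bigl(Y_E(E)-Y_E(X)\bigr)+w(X).
\]
The claim follows from $w(\Copt)-w(P)=\Psi(P)$.
\end{proof}

The following lemma is the main step. Although $g$ is only a rough linear stand-in for $\Phi$, the right guesses make the minimum cut return a cluster exactly.

\begin{lemma}\label{lem:oracle}
Let $C$ be a cluster with $m\ge2$ points and diameter $\rho$. Let $c\in C$ minimize $a_c$, and let $\frac78a_c\le h\le a_c$. If all clusters of diameter less than $\rho$ are paid when Step 1(a) is executed with $\rho,c,m,h$, then $C$ is the unique maximizer of $\Theta$.
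\end{lemma}
\begin{proof}
The set $C$ is feasible in Step 1(a). All sets on the stack have diameter at most $\rho$, so $\charge(B)=Y_C(B)$ for every $B\subseteq C$.

\emph{Leaving out points of $C$ lowers $\Theta$.} Let $c\in B\subsetneq C$ and $A=C\setminus B$. Write $\Delta=\Phi(C)-\Phi(B)=\Phi(A)+d(A,B)$. Summing $d(c,p)\le d(c,q)+d(p,q)$ over $p\in A$ and $q\in B$ gives $|B|\,d(c,A)\le|A|\,d(c,B)+d(A,B)$. Adding $|A|\,d(c,A)$ to both sides,
\[
m\,d(c,A)\le|A|\,a_c+d(A,B).
\]
By the choice of $c$, we have $|A|\,a_c\le\sum_{p\in A}a_p=2\Phi(A)+d(A,B)$. Therefore
\[
g(A)\le|A|\,a_c+\tfrac12\,d(A,B)\le2\Phi(A)+\tfrac32\,d(A,B)<2\Delta .
\]
Apply Lemma~\ref{lem:spread} with $E=C$ and $X=B$. The resulting partition has $\Psi(P)\ge\Delta$ by Lemma~\ref{lem:price}(b), and $w(C)-w(B)=\lambda|A|-\Delta$. So $Y_C(C)-Y_C(B)\le\lambda|A|-2\Delta$, and
\[
\Theta(C)-\Theta(B)=\lambda|A|-g(A)-\bigl(Y_C(C)-Y_C(B)\bigr)\ge2\Delta-g(A)>0 .
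\]

\emph{Taking points outside $C$ lowers $\Theta$.} Let $T\not\subseteq C$ be feasible, and let $X_E=T\cap E$ for each cluster $E\ne C$ that meets $T$. As no set has two owners, $\charge(T)\ge Y_C(T\cap C)+\sum_EY_E(X_E)$. Hence
\[
\Theta(T)-\Theta(T\cap C)\le\sum_E\bigl(\lambda|X_E|-g(X_E)-Y_E(X_E)\bigr).
\]
We show that every term of this sum is negative. Fix $E$ and write $X=X_E$. Since $\dmin(C,E)\le\rho=\diam C$, Lemma~\ref{lem:separation} forces $\diam E<\rho$. So $E$ and all clusters of smaller diameter are paid. Lemma~\ref{lem:spread} then gives a scattered partition $P$ that has $X$ and $C$ as parts, and
\[
Y_E(X)\ \ge\ w(X)+\Psi(P)\ \ge\ \lambda|X|-\Phi(X)-\tfrac{13}{32}\,d(X,C),
\]
where the second inequality is Lemma~\ref{lem:price}(c). By Corollary~\ref{cor:local}, $\Phi(X)\le\frac12\sum_{x\in X}a_x<\frac1{32}\,d(X,C)$. Finally, $d(x,C)\le m\,d(x,c)+a_c$ for every $x$, and $h\ge\frac78a_c$, so $g(X)\ge\frac7{16}\,d(X,C)$. Altogether,
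\[
\lambda|X|-g(X)-Y_E(X)<\bigl(\tfrac1{32}+\tfrac{13}{32}-\tfrac7{16}\bigr)\,d(X,C)=0 .
\]
Thus $\Theta(T)<\Theta(T\cap C)\le\Theta(C)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show by induction on $\rho$ that every cluster $C$ of diameter $\rho>0$ is paid once Step 1 has finished with $\rho$. Let $c\in C$ minimize $a_c$. The distances from $c$ to two points that realize the diameter sum to at least $\rho$, so $\rho\le a_c\le n\rho$. Hence one of the values of $h$ that the algorithm tries lies in $[\frac78a_c,a_c]$. With this $h$ and with $m=|C|$, Step 1(a) returns $C$ by Lemma~\ref{lem:oracle}. At that moment $\charge(C)=Y_C(C)$. So either $C$ is already paid, or it is pushed with credit $w(C)-Y_C(C)$. In the second case it owns itself and becomes paid.

At the end of Step 1 all clusters are paid. No set has two owners, so the total credit on the stack is at least $w(\Copt)$. By Fact~\ref{fact:unwind}, Step 2 produces a scattered partition $P$ with $w(P)\ge w(\Copt)$, that is, with $\Psi(P)\le0$. By Lemma~\ref{lem:price}(a), $P=\Copt$. This is the unique cheapest partition into $k$ parts, so it is the output.

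The algorithm tries $O(\log(\Phi(S)/d_0))$ prices, a number polynomial in the length of the input. For each price it computes $O(n^5)$ minimum cuts and pushes at most one set per cut. Each credit lies in $(0,\lambda n]$ and is an integer combination of $\lambda$ and the distances, so all numbers have polynomial bit length.
\end{proof}

\subsection{Some Natural Barriers}
\label{sec:barriers}

Two features of the center-based proof in~\cite{ABS12} are missing from ours: the Single-Linkage tree, and the reliance on a condition about single points alone. We now show that neither can be kept for min-sum, however large the constant $\alpha$ is.

For the first, take two points $p,q$ at distance $1$ and a set $A$ of $M\ge4\alpha$ further points. The points of $A$ are at distance $M^{-2}$ from one another and at distance $1/2$ from both $p$ and $q$. Let $k=2$, and measure $J$ and $R$ against $\{\{p,q\},A\}$. A partition into two parts that separates $p$ from $q$ has $J=M/2$ and $R<3/2$. One that places $t\ge1$ points of $A$ with both $p$ and $q$ has $J=t$ and $R\le t/M$. In both cases $J>\alpha R$, so the instance is $\alpha$-perturbation resilient. Yet Single-Linkage attaches $p$ or $q$ to $A$ before the two meet, so $\{p,q\}$ is not a node of its tree.

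For the second, we prove a hardness result.

\begin{theorem}\label{thm:hard}
For every constant $\alpha\ge1$, finding an optimal clustering of an $\alpha$-min-sum stable instance is \NP-hard.
\end{theorem}
\begin{proof}
We reduce from the problem of deciding whether a graph on $N$ vertices has a clique of size $m$, where $2\le m\le N$. Let $L=N^2+\lceil2\alpha\rceil$ and $\zeta=L^{-20}$. For each vertex $v$ we build a gadget from a point $q_v$ and two \emph{blobs}: a set $F_v$ of $L^2$ points and a set $A_v$ of $L^6$ points. The distance is $\zeta$ within a blob, $L^{-7}$ between $F_v$ and $A_v$, and $L^{-3}$ between $q_v$ and $F_v\cup A_v$. Points in different gadgets are at distance $1$ if their vertices are adjacent, and at distance $2$ otherwise. This is a metric. Let $k=2N-m+1$.

For a set $M$ of $m$ vertices, let $P_M$ be the following partition into $k$ parts. One part is $Z_M=\{q_v:v\in M\}$. Each $v\in M$ contributes the part $F_v\cup A_v$, and each $v\notin M$ contributes the two parts $F_v\cup\{q_v\}$ and $A_v$. The sums of distances in $P_M$ obey the bounds below, which remain true if $\zeta$ is replaced by $0$.
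\[
\begin{array}{l|c|c}
\text{point}&\text{to its own part, at most}&\text{to any other part, at least}\\\hline
q_v,\ v\in M&2N&L^2\\
\text{in }F_v\cup A_v,\ v\in M&2L^{-1}&1\\
q_v,\ v\notin M&L^{-1}&1\\
\text{in }F_v,\ v\notin M&2L^{-3}&L^{-1}\\
\text{in }A_v,\ v\notin M&L^{-14}&L^{-3}
\end{array}
\]
In every row the ratio is at least $L/2>\alpha$.

If $\zeta$ is replaced by $0$, all costs become multiples of $L^{-7}$, and the cost of each partition drops by less than $L^{-7}$. So every optimum of our instance is also an optimum for $\zeta=0$, and it is enough to describe the latter. With $\zeta=0$,
\begin{equation}\label{eq:clique}
\Phi(P_M)=mL+(N-m)/L+\Phi(Z_M)<(m+1)L\le L^2 .
\end{equation}

Consider first a partition of optimal cost, with at most $k$ parts, that splits no blob. By~\eqref{eq:clique}, no blob shares a part with a point of another gadget, and no $q_v$ shares a part with $A_v$. Let $M$ be the set of vertices $v$ for which $F_v$ and $A_v$ are together. Each of these costs $L$, so $|M|\le m$. The blobs occupy $2N-|M|$ parts, and $2N>k$, so $M$ is nonempty. The points $q_v$ with $v\in M$ lie in parts without blobs, so $2N-|M|+1\le k$. Thus $|M|=m$, and there is exactly one part without blobs. For $v\notin M$, the point $q_v$ pays less with $F_v$ than in that part. So the partition is $P_M$.

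Now suppose that some optimum splits a blob. The points of a blob are interchangeable and at distance $0$, so all parts that contain some of them are equally cheap for them. We can therefore gather the split blobs, one at a time, without changing the cost. The result is some $P_M$, and no part was emptied, since $P_M$ has $k$ parts. A point of the last blob gathered can then move back to another part of $P_M$ at no cost, which contradicts the table.

So every optimum of our instance has the form $P_M$, and by the table the instance is $\alpha$-min-sum stable. By~\eqref{eq:clique}, the set $M$ minimizes $\Phi(Z_M)$, which equals $\binom m2$ plus the number of non-adjacent pairs in $M$. Hence $M$ is a clique whenever a clique of size $m$ exists.
\end{proof}

\section{Open Problems}

The most immediate question is how far the constant $16$ can be lowered. Lemma~\ref{lem:separation} already holds for $\alpha=9$, and the rest of the constant is spent in Lemma~\ref{lem:price} and in the linear estimate $g$. Does every constant $\alpha>1$ suffice, as it does for $k=2$~\cite{BDLS13} and for the sum of radii~\cite{RR26}? Theorem~\ref{thm:hard} does not rule this out, because it concerns a weaker condition. It would also be useful to have an algorithm with a practical running time.

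One can also weaken the assumption in other ways. The perturbation in Fact~\ref{fact:basic} need not be a metric, and we do not know whether resilience to metric perturbations alone, as in~\cite{AMM17}, is enough. Balcan and Liang~\cite{BaL16} also consider instances in which a perturbation may change the optimum on a small fraction of the points. Their guarantee for min-sum in that model again depends on the ratio of cluster sizes. Can this dependence be removed as well?

\end{document}
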